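\documentclass{amsart}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\usepackage{hyperref,amssymb}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\dfn}[1]{\textit{\textbf{#1}}}
\begin{document}

\title[Quasiprimitive groups]{Pyber's bound and the IBIS property for quasiprimitive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{primary 20B05, 20B15}
\maketitle

\begin{abstract}
Pyber's conjecture, now a theorem of Duyan, Halasi and Mar\'oti, states that a primitive permutation group $G$ of degree $n$ has base size $O(\log|G|/\log n)$. We prove the same bound for every quasiprimitive group. In particular, every proper subgroup $R$ of a finite simple group $T$ has $O(\log|T|/\log|T:R|)$ conjugates with trivial intersection.

We use this to classify the quasiprimitive IBIS groups having non-abelian socle and large base size. We also show that every point-transitive matroid arises from a transitive IBIS group.
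\end{abstract}

\section{Introduction}\label{introduction}
Let $G$ be a finite permutation group on a set $\Omega$ with $n>1$ points. A sequence of points is a \dfn{base} if only the identity fixes all of its terms, and the \dfn{base size} $b(G)$ is the least length of a base. A sequence is \dfn{irredundant} if each term is moved by the stabilizer of the earlier ones. By a theorem of Cameron and Fon-der-Flaass~\cite{CF}, the irredundant bases all have the same length exactly when they are the bases of a matroid; in this case $G$ is called \dfn{IBIS}. Cameron~\cite[Section~4.14]{Cam} has suggested classifying the transitive IBIS groups, or at least the primitive ones.

Work on this question has concentrated on primitive groups. Lucchini, Morigi and Moscatiello~\cite{LMM} reduced it to the affine and almost simple types, and some soluble affine groups are treated in~\cite{LuMa}. Alternating and sporadic socles are dealt with in~\cite{LeSp,Lee}. Mastrogiacomo and Spiga~\cite{MaSp} settled the groups of Lie type with base size at least $6$. Their method compares a long irredundant sequence with a short base, and it relies on the solution of the Cameron--Kantor conjecture~\cite{CK,LS99,Bur}. To leave the primitive case, one needs short bases when the point stabilizer is not maximal.

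Every permutation group satisfies $b(G)\ge\log|G|/\log n$. Pyber~\cite{Pyb} conjectured that, for primitive groups, this is the truth up to a constant factor. After contributions by many authors, the proof was completed by Duyan, Halasi and Mar\'oti~\cite{DHM}; see~\cite{HLM} for explicit constants. The group $G$ is \dfn{quasiprimitive} if all its non-identity normal subgroups are transitive. Praeger and Shalev~\cite{PS} extended several bounds in terms of $n$ alone from primitive to quasiprimitive groups. Our main result does this for Pyber's bound.

\begin{theorem}\label{thrm:main}
There is an absolute constant $c$ with the following property. If $G$ is a quasiprimitive group of degree $n$ or, more generally, if $G$ has a transitive minimal normal subgroup, then
$$\frac{\log|G|}{\log n}\le b(G)\le c\,\frac{\log|G|}{\log n}.$$
\end{theorem}

Transitivity alone is not enough, as $C_2\wr C_k$ on $2k$ points shows. The first step in the proof is the following special case.

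\begin{theorem}\label{thrm:simple}
There is an absolute constant $c$ such that every proper subgroup $R$ of a finite non-abelian simple group $T$ has a set of at most $c\log|T|/\log|T:R|$ conjugates with trivial intersection.
\end{theorem}

This is the counterpart, for intersections, of the problem of Liebeck, Nikolov and Shalev~\cite{LNS} of writing $T$ as a product of $O(\log|T|/\log|R|)$ conjugates of $R$. It cannot be proved by passing to a maximal subgroup above $R$, whose index may be far smaller than $|T:R|$.

We now return to Cameron's question. A quasiprimitive group with abelian socle is primitive, and we do not consider these groups in the next theorem. By a \dfn{reflection} we mean a non-identity isometry fixing a hyperplane pointwise.

\begin{theorem}\label{thrm:ibis}
There is an absolute constant $c$ such that a quasiprimitive group $G$ with non-abelian socle and $b(G)\ge c$ is IBIS if and only if one of the following holds:
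\begin{enumerate}
\item\label{i1} $G$ is $\Alt(m)$ or $\Sym(m)$, acting on $m$ points;
\item\label{i2} $G$ is $\mathrm{SL}_m(q)$ with $\gcd(m,q-1)=1$, or $\mathrm{Sp}_m(q)$ with $q$ even, acting on the non-zero vectors of its natural module;
\item\label{i3} $G=\mathrm{Sp}_m(q)$ with $q\ge4$ even, acting on the cosets of $\Omega_m^\pm(q)$;
\item\label{i4} $G$ is a group of linear similarities of a non-degenerate orthogonal space $V=\mathbb F_q^m$, acting on an $\Omega(V)$-orbit of non-zero vectors. Here $G$ contains $\Omega(V)$, it contains no reflection and no non-identity scalar, and either $q\ge4$, or $q=3$ and $\mathrm{SO}(V)\le G$.
\end{enumerate}
\end{theorem}

The groups in~\eqref{i3}, and most of those in~\eqref{i2} and~\eqref{i4}, are imprimitive. Nothing of this kind holds for arbitrary transitive groups.

\begin{proposition}\label{prop:wild}
Every finite simple matroid with a point-transitive automorphism group is the simplification of the matroid of a transitive IBIS group.
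\end{proposition}

The three theorems depend on the classification of the finite simple groups. We have not computed the constants, and Theorem~\ref{thrm:ibis} says nothing about small base size.

\subsection{Known bounds}\label{known}
Logarithms are to base $2$, and implied constants are absolute unless stated otherwise. For a simple classical group, $m$ is the dimension of the natural module and $q$ is the order of the field over which this module is defined. The \dfn{distinguishing number} $\delta(P)$ of a permutation group $P$ is the least number of colours in a colouring of its domain preserved only by the identity. We use the following results.

\begin{enumerate}
\renewcommand{\theenumi}{K\arabic{enumi}}
\item\label{K1} Theorem~\ref{thrm:main} holds for primitive groups. A transitive group $P$ of degree $k$ has $\delta(P)\le48|P|^{1/k}$~\cite{DHM}.
\item\label{K2} Let $T$ be a simple classical group. A primitive action of $T$ has base size at most $5$, unless the stabilizer fixes a proper non-zero subspace of the natural module or is $\mathrm O_m^\pm(q)<\mathrm{Sp}_m(q)$ with $q$ even. If $m\ge6$, then $\sum|C|^{-1/3}<1$, where $C$ runs over the classes of elements of prime order~\cite[Theorem~1.1, Proposition~2.2]{Bur}.
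\item\label{K3} For $a\ge13$, a primitive subgroup of $\Sym(a)$ not containing $\Alt(a)$ meets one of its conjugates trivially~\cite{BGS}. On an even number $a\ge8$ of points there are three perfect matchings with trivial common stabilizer~\cite{MoSp}. For $a\ge d^2$, the base size of $\Sym(a)$ on $d$-subsets is $\lceil(2a-2)/(d+1)\rceil$~\cite{Hal}.
\item\label{K4} There is a constant $\zeta$ with $\sum_{\chi\in\mathrm{Irr}(T)}\chi(1)^{-2}\le\zeta$ for every finite non-abelian simple group $T$~\cite[Theorem~1.1]{LS05}.
\item\label{K5} There is a constant $0<\sigma\le1$ such that $|\chi(x)|\le\chi(1)^{1-\sigma\log|x^T|/\log|T|}$ for every simple group $T$ of Lie type, every $\chi\in\mathrm{Irr}(T)$ and every $x\in T$~\cite[Theorem~A]{LT}.
\item\label{K6} If $T$ has Lie type and bounded rank, then its proper subgroups have index at least $|T|^\varepsilon$, with $\varepsilon>0$ depending only on the rank. If $T$ is classical and $m$ is large, then $|T|\le q^{m^2}$ and its proper subgroups have index at least $q^{m/2}$~\cite[Chapter~5]{KL}.
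\end{enumerate}

\subsection{Structure of the paper}
For $R<T$, we write $b(T,R)$ for the base size of $T$ on the cosets of $R$. By~\eqref{K1} and~\eqref{K6}, applied to a maximal subgroup containing $R$, this number is bounded when $T$ has bounded order or bounded Lie rank. So Theorem~\ref{thrm:simple} reduces to two cases:
\begin{enumerate}
\item\label{case1} $T$ is classical and $m$ is large;
\item\label{case2} $T=\Alt(m)$ and $m$ is large.
\end{enumerate}
After some preliminaries, we deal with these in Sections~\ref{classical} and~\ref{alternating}. We prove Theorem~\ref{thrm:main} in Section~\ref{product}. Section~\ref{support} describes the subgroups of small index in classical groups. We prove Theorem~\ref{thrm:ibis} in Section~\ref{ibis} and Proposition~\ref{prop:wild} in Section~\ref{wild}.

\section{Preliminaries}\label{preliminaries}
Throughout, $T$ is a finite non-abelian simple group. Recall that $T$ is $2$-generated. We also use Scott's lemma: a subdirect product of non-abelian simple groups is a direct product of full diagonal subgroups on disjoint sets of factors. We call these sets \dfn{strips}.

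\begin{lemma}\label{lemma:small}
Let $R\le T$ and $y\ge1$. The irreducible constituents of $1_R^T$ of degree at most $y$, counted with multiplicity, have total degree at most $\zeta y^4$.
\end{lemma}
\begin{proof}
The multiplicity of $\chi$ is at most $\chi(1)$. If $\chi(1)\le y$, then $\chi(1)^2\le y^4\chi(1)^{-2}$. Now apply~\eqref{K4}.
\end{proof}

\begin{lemma}\label{lemma:derived}
There is an absolute constant $c_0$ such that $|T:[B,B]|\le|T:B|^{c_0}$ for every $B<T$.
\end{lemma}
\begin{proof}
The character $1_{[B,B]}^T$ is the sum of the characters induced from the linear characters of $B$. So all its constituents have degree at most $|T:B|$, and Lemma~\ref{lemma:small} gives $|T:[B,B]|\le\zeta|T:B|^4$.
\end{proof}

\section{Classical groups: case~\eqref{case1}}\label{classical}
Here we use the probabilistic method of~\cite{CK,LS99}. The idea of bounding fixed point ratios through~\eqref{K5} comes from~\cite{LT}.

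\begin{proposition}\label{prop:classical}
Theorem~$\ref{thrm:simple}$ holds in case~$\eqref{case1}$.
\end{proposition}
\begin{proof}
Let $n=|T:R|$ and $1\ne x\in T$, and let $\mathrm{fpr}(x)$ be the proportion of cosets of $R$ fixed by $x$. Set
$$y=n^{-\sigma\log|x^T|/(8\log|T|)}.$$
Then $y\ge n^{-1/8}$. Since $n$ and $|x^T|$ are indices of proper subgroups,~\eqref{K6} gives $\log n\cdot\log|x^T|\ge\frac14\log|T|$, and hence $y\le2^{-\sigma/32}$.

By Lemma~\ref{lemma:small}, the constituents of $1_R^T$ of degree at most $n^{1/8}$ contribute at most $\zeta n^{1/2}$ to $1_R^T(x)$. By~\eqref{K5}, every other constituent satisfies $|\chi(x)|\le y\chi(1)$. As $n$ is large,
$$\mathrm{fpr}(x)\le y+\zeta n^{-1/2}\le y(1+\zeta n^{-3/8})\le y^{1/2}=|x^T|^{-\sigma\log n/(16\log|T|)}.$$
Let $b=\lceil32\log|T|/(\sigma\log n)\rceil$. The probability that $b$ random cosets are all fixed by some element of prime order is at most $\sum_C|C|\cdot|C|^{-2}$. This is less than $1$ by~\eqref{K2}.
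\end{proof}

\section{Alternating groups: case~\eqref{case2}}\label{alternating}
The argument of Section~\ref{classical} is not available here. For instance, $\Alt(m/2)$ has bounded base size in $\Alt(m)$, but about $\log m$ random conjugates are needed to reach a trivial intersection. We first reduce to a Young subgroup, and then use random conjugates to fix only half of the points.

\begin{proposition}\label{prop:alt}
Theorem~$\ref{thrm:simple}$ holds in case~$\eqref{case2}$. Moreover, if $a$ is the largest size of a set $B$ with $\Alt(B)\le R$, then $b(T,R)=O(\log m/\log(m/a))$.
\end{proposition}
\begin{proof}
Until Step~4, conjugates are taken in $\Sym(m)$. On each non-trivial orbit of $R$ choose a system of minimal blocks of size greater than $1$, so that the stabilizer of a block is primitive on it. Regard the fixed points of $R$ as blocks too. If there are exactly two or three blocks of size $2$, merge them into one. Let $K$ be the kernel of the action of $R$ on the resulting partition $\mathcal B$.

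\smallskip\noindent\textit{Step 1: $K$ contains the intersection of three conjugates of $R$.}
For each $e\ge2$, we define two permutations $g,g'$ of the union of the blocks $B_1,\ldots,B_l$ of size $e$. They will be such that a permutation of this union preserving $\mathcal B$, $\mathcal B^g$ and $\mathcal B^{g'}$ fixes every $B_i$. Taking products over $e$ then proves the claim.

There is nothing to do if $l\le1$, and~\eqref{K3} applies if $e=2$. Otherwise choose $x_i\in B_i$ and $y\in B_2\setminus\{x_2\}$, and put $g=(x_1\,x_2\cdots x_l)$ and $g'=(x_1\,y)$. The singletons in the common refinement of $\mathcal B$ and $\mathcal B^g$ are the $x_i$. Those for $\mathcal B$ and $\mathcal B^{g'}$ are $x_1$ and $y$. So our permutation fixes $x_1$, and hence $B_1$. If it fixes $B_i$, then it fixes $B_i^g=(B_i\setminus\{x_i\})\cup\{x_{i+1}\}$, and hence $B_{i+1}$.

\smallskip\noindent\textit{Step 2: reduction to a Young subgroup.}
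Let $B$ be a block with $|B|\ge13$. The induced group $K^B$ is normal in a primitive group. If $K^B\not\ge\Alt(B)$, then $K^B$ meets a conjugate trivially, by~\eqref{K3}. So there is $g_1$ such that $K\cap K^{g_1}$ fixes all these blocks pointwise.

Let $\mathcal G$ be the set of the other blocks of size at least $13$, and let $J=K\cap\prod_{B\in\mathcal G}\Alt(B)$. As $J\unlhd K$, each projection of $J$ is trivial or onto. So $J$ is a product of full diagonal subgroups on disjoint strips in $\mathcal G$. Call a block \dfn{full} if it forms a strip by itself; then $\Alt(B)\le R$. Select one block from each strip, and let $A$ be the product of the groups $\Alt(B)$ over the unselected $B\in\mathcal G$. Then $K\cap A=1$. If $g\in A$ and $x\in K\cap K^g$, then $x^{-1}gxg^{-1}\in K\cap A=1$. Choose $g_2,g_3\in A$ whose components generate $\Alt(B)$ for every unselected $B$. Then $K\cap K^{g_2}\cap K^{g_3}$ fixes the unselected blocks pointwise.

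Thus the intersection of some twelve conjugates of $R$ lies in a Young subgroup $Y$. Its parts are the selected blocks, the blocks of size at most $12$, and singletons.

For a point $x$ in a part of size $e$, put $v(x)=\log(m/e)$. Let $h$ be the average of $v$, and let $s$ be the number of points outside the full blocks. The blocks in a strip have equal size, so at least $s/2$ of these points lie in parts of size at most $12$. Therefore
\begin{equation}\label{eq:entropy}
mh\ge\Sigma+\frac s4\log m,\qquad\text{where }\Sigma=\sum_{B\text{ full}}|B|\log\frac m{|B|}.
\end{equation}
If there are $t$ full blocks, then $t\le\Sigma+1$, because all but one have size at most $m/2$. Also $m!/\prod_{B\text{ full}}|B|!\le m^s2^\Sigma$. It follows that $\log|T:R|\le s\log m+\Sigma+t-1$. From this and~\eqref{eq:entropy},
\begin{equation}\label{eq:h}
\log|T:R|\le4mh\qquad\text{and}\qquad\log(m/a)\le4h.
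\end{equation}
So it suffices to prove that $b(T,R)=O(\log m/h)$. Note that $0<h\le\log m$.

\smallskip\noindent\textit{Step 3: conjugates of $Y$.}
Let $b=\lceil16\log m/h\rceil$. Choose $\pi_1,\ldots,\pi_b\in\Sym(m)$ independently at random, and consider the $b$ images of the partition defining $Y$. Fix a point $x$ and let $Z=\sum_iv(x\pi_i^{-1})$. This variable has mean $bh\ge16\log m$ and variance at most $bh\log m$. By Chebyshev's inequality, $Z\ge8\log m$ with probability at least $3/4$.

Given the points $x\pi_i^{-1}$, a point $y\ne x$ shares a part with $x$ in all $b$ partitions with probability at most $2^{-Z}$. So $x$ is a singleton of the common refinement with probability at least $\frac34(1-m^{-7})>\frac12$. Hence some $b$ conjugates of $Y$ have an intersection fixing at least half of the points. A conjugate of this intersection fixes the other points. We have found $24b$ conjugates $R^{\rho_i}$ with trivial intersection.

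\smallskip\noindent\textit{Step 4: parity.}
Replace each odd $\rho_i$ by $\rho_i(1\,2)$, and let $X$ be the new intersection. An element of $X$ fixing $1$ and $2$ commutes with $(1\,2)$. It therefore lies in the old intersection, and is trivial. In particular $|X|\le m^2$.

Let $1\ne x\in X$ move $j$ points. The proportion of the $T$-conjugates of $x$ lying in $X$ is at most $2j/m$, since such a conjugate moves $1$ or $2$. It is also at most $m^2/|x^T|$, and $|x^T|\ge m^3$ if $j\ge\sqrt m$. So the proportion is at most $2/\sqrt m$. As $m^2(2/\sqrt m)^5<1$, some five $T$-conjugates of $X$ have trivial intersection with $X$. Hence $b(T,R)\le144b$.
\end{proof}

This completes the proof of Theorem~\ref{thrm:simple}.

\section{Groups with a transitive minimal normal subgroup}\label{product}
Let $N$ be a transitive minimal normal subgroup of $G$. If $N$ is abelian, then $G$ is primitive and~\eqref{K1} applies. So let $N=T_1\times\cdots\times T_k$ with $T_i\cong T$. Fix $\omega\in\Omega$, and put $H=G_\omega$ and $D=N_\omega$. We identify $\Omega$ with the set of right cosets of $D$ in $N$. Then $H$ acts by conjugation, so that
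\begin{equation}\label{eq:fix}
x\in H\text{ fixes }Dt\quad\text{if and only if}\quad t^xt^{-1}\in D.
\end{equation}
The group $H$ acts faithfully on $N$ and induces a transitive group $P$ on the $k$ factors. Let $R_i$ be the projection of $D$ to $T_i$, and let $D_i=D\cap T_i$. The groups $D_i$ are proper in $T_i$, and are conjugate under $H$. For $I\subseteq\{1,\ldots,k\}$, put $N_I=\prod_{i\in I}T_i$.

The difficulty is that $D$ may be much smaller than $\prod R_i$. The next lemma lets us recover the lost information one coordinate at a time.

\begin{lemma}\label{lemma:cut}
There is a partition $\{1,\ldots,k\}=I_1\cup I_2$, with one part possibly empty, having the following property. For $i\in I_j$, the projection $E_i$ of $D\cap N_{I_j}$ to $T_i$ satisfies $|T_i:D_i|\le|T_i:E_i|^{2c_0}$.
\end{lemma}
\begin{proof}
Choose the partition to minimize $|D\cap N_{I_1}|\cdot|D\cap N_{I_2}|$. Let $i\in I_1$, say, and let $E$ be the projection of $D\cap N_{I_2\cup\{i\}}$ to $T_i$. Moving $i$ to $I_2$ multiplies the product by $|E|/|E_i|$, and so $|E|\ge|E_i|$.

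The sets $I_1$ and $I_2\cup\{i\}$ meet only in $i$, so $[E_i,E]\le D_i$. Thus $B=E_i\cap E$ satisfies $[B,B]\le D_i$, and in particular $B<T_i$. Moreover $|T_i:B|\le|T_i:E_i|\,|T_i:E|\le|T_i:E_i|^2$. Now apply Lemma~\ref{lemma:derived}.
\end{proof}

\begin{lemma}\label{lemma:partition}
There are at most three points whose stabilizer in $H$ preserves $I_1$ and $I_2$.
\end{lemma}
\begin{proof}
Suppose that $R_i<T_i$. Choose $t\in N_{I_1}$ with $t_i\notin R_i$ for all $i\in I_1$. If $i\in I_1\setminus I_1^x$, then the $i$-th coordinate of $t^xt^{-1}$ is $t_i^{-1}\notin R_i$. By~\eqref{eq:fix}, the point $Dt$ suffices.

Suppose that $R_i=T_i$. Identify the factors with $T$ so that $D$ consists of the elements which are constant on each strip. As $E_i\ne T_i$, every strip meets both $I_1$ and $I_2$. For $a\in T$, let $t(a)$ be equal to $a$ on $I_1$ and to $1$ on $I_2$. Take non-commuting $a,b\in T$, and let $x\in H$ fix $Dt(a)$, $Dt(b)$ and $Dt(ab)$.

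The element $x$ maps one strip to another by a bijection of coordinates together with a single automorphism $\varphi$ of $T$. On the image strip, $t(a)^x$ and $t(a)$ differ by a constant, and so have the same two level sets. If $x$ interchanges the roles of these sets, then $a^\varphi=a^{-1}$. In the same way $b^\varphi=b^{-1}$ and $(ab)^\varphi=(ab)^{-1}$, which forces $ab=ba$. Hence $x$ preserves $I_1$.
\end{proof}

The use of distinguishing colourings in the next proof follows~\cite{BS,DHM}.

\begin{proposition}\label{prop:product}
We have $\displaystyle b(G)=O\left(\frac{\log|T|+\log\delta(P)}{\log|T_1:D_1|}\right)$.
\end{proposition}
\begin{proof}
Let $X$ be the stabilizer in $H$ of the points given by Lemma~\ref{lemma:partition}. Then $X$ normalizes each $D\cap N_{I_j}$, and so permutes the groups $E_i$. To $t\in N$ we attach the two points $Dt'$ and $Dt''$, where $t'$ and $t''$ are the projections of $t$ to $N_{I_1}$ and $N_{I_2}$. If $x\in X$ fixes both points and $T_i^x=T_{i'}$, then~\eqref{eq:fix} gives
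\begin{equation}\label{eq:section}
t_i^x\in E_{i'}t_{i'}.
\end{equation}

By Theorem~\ref{thrm:simple} and Lemma~\ref{lemma:cut}, there are $u^{(1)},\ldots,u^{(b)}\in N$ with $b=O(\log|T|/\log|T_1:D_1|)$ and
$$\bigcap_{l=1}^b(u_i^{(l)})^{-1}E_iu_i^{(l)}=1\qquad\text{for every }i.$$
Replace $X$ by the stabilizer in $X$ of the $2b$ points attached to the $u^{(l)}$. Let $s\in N$, and suppose that $x\in X$ also fixes the $2b$ points attached to the $u^{(l)}s$. By~\eqref{eq:section}, we have $E_{i'}u_{i'}^{(l)}s_i^x=E_{i'}u_{i'}^{(l)}s_{i'}$ for all $l$, whence $s_i^x=s_{i'}$. Thus $2b$ further points force $x$ to centralize any prescribed element $s$ of $N$.

Identify the factors with $T=\langle a,a'\rangle$. An element centralizing $(a,\ldots,a)$ and $(a',\ldots,a')$ acts on $N$ by permuting coordinates. A distinguishing colouring for $P$ can be recorded in the coordinates of $\lceil\log\delta(P)/\log|T|\rceil$ further elements of $N$. An element of $H$ centralizing all of these is trivial. Therefore
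$$b(G)\le4+2b\left(3+\left\lceil\frac{\log\delta(P)}{\log|T|}\right\rceil\right).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thrm:main}$]
We have $n=|N:D|\le|T_1:D_1|^k$ and $|G|\ge|T|^k|P|$. By~\eqref{K1}, $k\log\delta(P)\le k\log48+\log|P|\le\log|G|$. Now multiply the numerator and the denominator in Proposition~\ref{prop:product} by $k$.
\end{proof}

\section{Subgroups of small index in classical groups}\label{support}
In this section $T$ is classical and $m$ is large. Let $S$ be the corresponding quasisimple linear group. We identify subgroups of $T$ with their preimages in $S$. To treat all types together, we define a space $V$ with a non-degenerate form, and a class of \dfn{admissible} subspaces.
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item\label{ca} If $S=\mathrm{SL}(V_0)$, then $V=V_0\oplus V_0^*$ with the quadratic form $v+f\mapsto f(v)$. The admissible subspaces are the sums of a subspace of $V_0$ and a subspace of $V_0^*$.
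\item\label{cb} If $S=\mathrm{Sp}_m(q)$ with $q$ even, then $V$ is an orthogonal space of dimension $m+2$, and $S$ is the stabilizer in $\Omega(V)$ of a non-singular vector $z$. The admissible subspaces are those containing $z$.
\item\label{cc} Otherwise, $V$ is the natural module and all subspaces are admissible.
\end{enumerate}
Put $d(A)=\dim A-1$ in case~\eqref{cb}, and $d(A)=\dim A$ otherwise. We write $S_{(A)}$ for the pointwise stabilizer of $A$. The automorphisms of $T$ are induced by semilinear similarities of $V$ which permute the admissible subspaces. We use Witt's theorem in the following form. An isometry between admissible subspaces of dimension at most $m/10$ extends to an element of $S$, provided that it respects the two summands in case~\eqref{ca} and fixes $z$ in case~\eqref{cb}.

The next lemma is a finite analogue of the small index and elimination of imaginaries properties of infinite classical geometries; compare~\cite{CH}.

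\begin{lemma}\label{lemma:support}
Let $R<T$ with $\lambda=\log|T|/\log|T:R|\ge2000$. There is an admissible subspace $U$ such that
$$S_{(U)}\le R,\qquad1\le d(U)\le2+10m/\lambda,$$
and $U$ is stabilized by every automorphism of $T$ normalizing $R$.
\end{lemma}
\begin{proof}
We construct non-degenerate admissible subspaces $A_0<A_1<\cdots$. Let $A_0$ be a non-degenerate plane through $z$ in case~\eqref{cb}, and let $A_0=0$ otherwise. The group $L_j=S_{(A_j)}$ is a quasisimple classical group, and it is never symplectic in characteristic $2$. Let $w$ be the dimension of its natural module, and put $n_j=|L_j:L_j\cap R|\le|T|^{1/\lambda}$.

Suppose that $n_j>1$ and $w\ge m/2$. Then $n_j^5<|L_j/Z(L_j)|$. By~\eqref{K2}, the group $L_j\cap R$ stabilizes a non-zero subspace $M$ of $A_j^\perp$ with $\dim M\le w/2$; in case~\eqref{ca} we may take $M$ inside one summand. Choose $0\ne u\in M$, and form $A_{j+1}$ by adjoining a non-degenerate plane of $A_j^\perp$ through $u$, keeping $A_{j+1}$ admissible. Then $L_{j+1}\le(L_j)_u$, and so
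$$n_{j+1}\le|(L_j)_u:(L_j)_u\cap R|=n_j\frac{|u^{L_j\cap R}|}{|u^{L_j}|}\le n_j\frac{q^{w/2}}{q^{w-2}}\le n_jq^{-m/5}.$$
Since $n_0\le q^{m^2/\lambda}$, we reach $n_j=1$ after at most $5m/\lambda$ steps, and $w\ge m/2$ holds throughout.

Now let $U$ be an admissible subspace of least dimension with $S_{(U)}\le R$. It satisfies the stated bounds. To see that it is unique, and hence invariant, it suffices to prove that
$$\langle S_{(A)},S_{(B)}\rangle=S_{(A\cap B)}$$
for admissible $A,B$ of dimension at most $m/100$.

Put $C=A\cap B$ and $X=S_{(C)}$. Let $a$ and $b$ be ordered bases of $A$ and $B$ modulo $C$, adapted to the summands in case~\eqref{ca}. We must show that the bipartite graph with parts $a^X$ and $b^X$ and edge set $(a,b)^X$ is connected. Suppose that $a',a''\in a^X$ are jointly independent modulo $C$. By solving linear equations, we find a tuple $b'$ whose scalar products with $C$, $a'$ and $a''$ are those of $b$ with $C$, $a$ and $a$. We then add to its terms vectors from hyperbolic pairs orthogonal to everything chosen so far. In this way we give $b'$ the Gram matrix and the norms of $b$, and make it independent of $C$, $a'$ and $a''$. By Witt's theorem, $b'$ is adjacent to both $a'$ and $a''$. Finally, any two elements of $a^X$ are each independent modulo $C$ of some third one.
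\end{proof}

We keep this notation, and put $d=d(U)$. In case~\eqref{ca} let $d_0=\max\{\dim(U\cap V_0),\dim(U\cap V_0^*)\}$, and otherwise let $d_0=d$.

\begin{lemma}\label{lemma:long}
On the cosets of $R$, the group $T$ has an irredundant sequence of length $m-2d-O(1)$. In case~$\eqref{ca}$, if $U$ meets both summands non-trivially, then it has one of length $2m-2d-O(1)$.
\end{lemma}
\begin{proof}
Embed $U$ in a non-degenerate admissible subspace $\bar U$ with $\dim\bar U\le2\dim U$. Take a maximal sequence $e_1,f_1,e_2,f_2,\ldots$ of mutually orthogonal hyperbolic pairs in $\bar U^\perp$, with $e_i\in V_0$ and $f_i\in V_0^*$ in case~\eqref{ca}. Fix a basis of $U$, containing $z$ in case~\eqref{cb} and adapted to the summands in case~\eqref{ca}.

For each term $y$ of the sequence, choose a basis vector $u\ne z$ of $U$. In case~\eqref{ca} take $u$ in the same summand as $y$, and skip $y$ if this is impossible. By Witt's theorem, some $g_y\in S$ maps $u$ to $u+y$ and fixes the other basis vectors. The stabilizer of the coset $Rg_y$ lies between the pointwise and the setwise stabilizer of $U^{g_y}$.

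Except for the last $O(1)$ terms $y$, some element of $S$ fixes $\bar U$ pointwise, fixes all earlier terms, and moves $y$. This element fixes the earlier cosets and moves $U^{g_y}$. So the cosets $Rg_y$ form the required sequence.
\end{proof}

\begin{lemma}\label{lemma:short}
If $d$ is bounded, then there are $m/d_0+O(1)$ conjugates of $U$ under $S$ whose common stabilizer in $\mathrm{Aut}(T)$ is trivial. The implied constant depends on $d$.
\end{lemma}
\begin{proof}
In case~\eqref{cb} we work modulo $z$. Let $V'$ be the span of the conjugates of $U$. In case~\eqref{ca} we may assume that $\dim(U\cap V_0)=d_0$; we then take $V'=V_0$, and use only the parts of the conjugates of $U$ lying in $V_0$ when forming sums. In all cases $\dim V'\in\{m,m+1\}$, and the $S$-orbits of non-zero vectors of $V'$ have size at least $q^{m-2}$. By counting, every subspace of codimension at least $d_0+4$ in $V'$ meets some conjugate of $U$ trivially.

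So there are conjugates $U_1,\ldots,U_j$ whose sum is direct and has a complement $C$ of bounded dimension in $V'$. Let $x_{i,1},\ldots,x_{i,d_0}$ be a basis of $U_i$. Choose a non-degenerate admissible subspace $B$ containing $U$, $C$ and the $d_0$ vectors $\sum_ix_{i,l}$. We take its dimension bounded, but large compared with $d$. Then $L=S_{(B^\perp)}$ is a quasisimple classical group of bounded rank, and the $L$-conjugates of $U$ span a subspace $B'$ containing $B\cap V'$.

A semilinear similarity stabilizing $U$ and a spanning set of these conjugates normalizes the group induced by $L$ on $B'$. By Theorem~\ref{thrm:main} and~\eqref{K6}, a bounded number of further $L$-conjugates of $U$ force it to centralize this group. It is then a scalar on $B\cap V'$. If it also stabilizes each $U_i$, then it multiplies every $x_{i,l}$ by the same scalar, because the sum is direct. So it is a scalar on $V'$, and it induces the identity on $T$.
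\end{proof}

\section{Quasiprimitive IBIS groups}\label{ibis}
We now prove Theorem~\ref{thrm:ibis}. We recall some facts about a non-degenerate orthogonal space $V$. An element of $\Omega(V)$ fixing a hyperplane pointwise is trivial. If $y$ is singular and $w\in y^\perp\setminus\langle y\rangle$, then the Eichler transformation $\rho_{y,w}\in\Omega(V)$ has fixed space $\langle y,w\rangle^\perp$; such elements also exist in special unitary groups. If $\Pi$ is a non-degenerate plane, then $\Pi^\perp$ is fixed pointwise by the cyclic group $\mathrm{SO}(\Pi)$ of rotations. The subgroup $\Omega(\Pi)$ is trivial only when $\Pi$ is hyperbolic and $q\le3$.

\subsection{The examples}
Case~\eqref{i1} is clear. In the other cases the points are vectors, and an irredundant sequence is linearly independent. In~\eqref{i2}, every hyperplane is fixed pointwise by a transvection. So every irredundant base has length $m$.

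In~\eqref{i4}, hyperplanes have trivial pointwise stabilizer in $G$. Subspaces of codimension $2$ do not, since they are fixed pointwise by an Eichler transformation or a rotation. So every irredundant base has length $m-1$. This is the argument used in~\cite{MaSp} for non-singular vectors in even characteristic.

In~\eqref{i3}, take $V$ and $z$ as in case~\eqref{cb}. The domain is the orbit of a vector outside $z^\perp$. The same argument, with $z$ adjoined to each sequence, shows that every irredundant base has length $m$.

\subsection{Reduction to almost simple groups}
From now on $G$ is a quasiprimitive IBIS group with non-abelian socle, and $r=b(G)$ is large. No irredundant sequence is longer than $r$. We use the notation of Section~\ref{product}, and put
$$\Delta_i=\omega^{T_i},\qquad\lambda=\frac{\log|T|}{\log|T_1:D_1|}.$$

\begin{lemma}\label{lemma:lambda}
As $r\to\infty$, we have $\lambda\to\infty$.
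\end{lemma}
\begin{proof}
The group $T_i$ is non-abelian and faithful on $\Delta_i$, so an element fixing $\Delta_i$ pointwise centralizes $T_i$. Hence $\bigcup_i\Delta_i$ contains an irredundant base beginning with $\omega$. This base has length $r$, and so lies in at most $r$ of the sets $\Delta_i$.

The subgroup of $H$ normalizing the corresponding factors embeds in $\mathrm{Aut}(T)^r$. Therefore $\delta(P)\le b(P)+1\le r+1+r\log|\mathrm{Aut}(T)|$. Proposition~\ref{prop:product} now gives $r=O(\lambda\log r)$.
\end{proof}

By~\eqref{K6}, $T$ is alternating or classical, and $m$ is large. Also $D_i\ne1$. Since $D_i\unlhd R_i$, it follows that $R_i<T_i$.

\begin{proposition}\label{prop:reduction}
We have $k=1$, and $G$ is almost simple. Either~$\eqref{i1}$ holds, or $T$ is classical, $r\le m+O(1)$, and the subspace $U$ attached to $D$ by Lemma~$\ref{lemma:support}$ has $d=1$.
\end{proposition}
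\begin{proof}
Let $\ell$ be the greatest length of an irredundant sequence for $T_1$ on $\Delta_1$, so that $\ell\ge b(T_1,D_1)\ge\lambda$. As $D_i$ fixes $\Delta_j$ pointwise for $j\ne i$, we may concatenate such sequences, each beginning at $\omega$. Together with Proposition~\ref{prop:product} and $\delta(P)\le k$, this gives
\begin{equation}\label{eq:squeeze}
1+k(\ell-1)\le r=O(\lambda+\log k).
\end{equation}
Hence $k=O(1)$ and $\ell=O(\lambda)$.

Suppose that $T$ is classical, and apply Lemma~\ref{lemma:support} to $D_1$. By Lemma~\ref{lemma:long}, $\ell\ge m/2$. So $m=O(\lambda)$, whence $d=O(1)$ and $\ell\ge m-O(1)$.

Suppose that $T=\Alt(m)$. Let $B$ be a set of largest size $a$ with $\Alt(B)\le D_1$. List the points $x_1,\ldots,x_a$ of $B$ and take $p\notin B$. Let $g_j\in T$ map $B$ to $(B\setminus\{x_j\})\cup\{p\}$. The group $\Alt(\{x_j,\ldots,x_a\})$ fixes the cosets $D_1g_1,\ldots,D_1g_{j-1}$. If $j\le a-2$, then it moves $D_1g_j$, since otherwise $D_1^{g_j}\ge\Alt(B\cup\{p\})$. So $\ell\ge a-2$.

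By Proposition~\ref{prop:alt}, $\lambda=O(\log m/\log(m/a))$. As $\lambda$ is large, $a\ge\sqrt m$. Then $a=O(\lambda)$ yields $a>m/2$. So the complement $U$ of $B$, of size $d=m-a$, is invariant under the normalizer of $D_1$. Since $|T_1:D_1|\ge\binom md$ and $m=O(\lambda)$, we again get $d=O(1)$ and $\ell\ge m-O(1)$.

In both cases, let $U_i$ be the subspace or subset attached to $D_i$. It is stabilized by $R_i$ and by $N_H(T_i)$. Choose $t^{(i)}\in T_i\setminus R_i$ for each $i$. By~\eqref{eq:fix}, an element $x\in H$ fixing the $k$ points $Dt^{(i)}$ normalizes every $T_i$. If $x$ also fixes $Dt$, then it stabilizes $U_i^{t_i}$ for every $i$ simultaneously. So Lemma~\ref{lemma:short} and~\eqref{K3} give
$$r\le\frac m{d_0}+O(1)\qquad\text{or}\qquad r\le\frac{2m}{d+1}+O(1),$$
according as $T$ is classical or alternating. Comparing with~\eqref{eq:squeeze}, we obtain $k=1$, and $d_0=1$ or $d=1$ respectively. The second part of Lemma~\ref{lemma:long} shows that $d=1$ in case~\eqref{ca} too.

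Finally, $N$ is not regular, so its centralizer is intransitive and hence trivial. If $T$ is alternating, then $D=\Alt(m-1)$ and~\eqref{i1} holds.
\end{proof}

\subsection{The action of the socle}
Let $T$ be classical, with $S_{(U)}\le D\le S_U$ and $d=1$.

Suppose first that we are in case~\eqref{cb} and that $U=\langle z,u\rangle$ is non-degenerate. Then $D$ is $\Omega_m^\pm(q)$ or $\mathrm O_m^\pm(q)$. In the latter case $G$ is primitive, and it is not IBIS by~\cite[Theorem~1.3]{MaSp}. So $D=\Omega_m^\pm(q)$ and $\Omega=u^S$. We call this case $(*)$.

In all other cases we replace $V$ by the natural module, applying a graph automorphism if necessary. Then $D$ is the stabilizer of $\Lambda u$, for some non-zero vector $u$ and some group $\Lambda$ of scalars induced by $S$ on $\langle u\rangle$.

We claim that $\Lambda=1$. Suppose not. If $S$ is linear, take a basis $e_1,\ldots,e_m$ and the points $\Lambda e_i,\Lambda(e_i+e_1)$ for $2\le i<m$. These form an irredundant sequence of length $2m-O(1)$.

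Otherwise, take $m/2-O(1)$ mutually orthogonal hyperbolic pairs $e_i,f_i$, orthogonal to a small non-degenerate subspace containing $u$. For $i\ge2$, choose $u_i\in\langle e_i,f_i\rangle\cap u^S$ and $y_i\in\{e_i,f_i\}\setminus\langle u_i\rangle$, and list the three points
$$\Lambda u_i,\qquad\Lambda(u_i+e_1),\qquad\Lambda(u+y_i).$$
For all but the last $O(1)$ values of $i$, the stabilizer in $S$ of $u$ and of the earlier pairs contains three elements with the following properties. The first moves $\langle u_i\rangle$. The second multiplies $u_i$ by a non-identity element of $\Lambda$. The third fixes $u_i$ and moves $y_i$. So we have an irredundant sequence of length $3m/2-O(1)$. Both conclusions contradict $r\le m+O(1)$, and the claim follows.

Thus $D=S_u$, $Z(S)=1$ and $\Omega=u^S$. Each element of $H$ is induced by a unique semilinear similarity fixing $u$. So $G=SH$ is a group of semilinear maps of $V$, acting on $u^S$ and containing no non-identity scalar. In case $(*)$ we reach the same conclusion by extending the semilinear action of $H$ on $U^\perp$ to $V$, letting it fix $u$ and $z$. These maps preserve the bilinear form up to a field automorphism, and they induce the correct automorphisms of $S$.

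\subsection{Field automorphisms}
Suppose that $G$ is not linear, and let $\gamma$ generate $\mathbb F_q^*$.

If $S=\mathrm{SL}_m(q)$, then $\gcd(m,q-1)=1$ and $G\cap\mathrm{GL}_m(q)=S$. The cyclic group $G/S$ acts semilinearly on the line $\bigwedge^mV$ and faithfully on $\mathbb F_q$, and so it has a regular orbit on this line. Hence some basis of $V$ is a base for $G$. On the other hand, $G=SG_{e_1}$, so $(e_1,\gamma e_1,e_2,\ldots,e_m)$ is irredundant. This is a contradiction.

In the other cases, choose singular vectors $e,f,e'$ orthogonal to $U$ and independent modulo $U$, with $(f,e)=1$ and $(e',e)=\gamma$. The sequence
$$u,\quad u+e,\quad u+f,\quad u+e'$$
is irredundant for $S$. By Witt's theorem, $G=SG_{u,u+e}$, so the stabilizer of the first two points is not linear. The stabilizer of all four is linear, because it fixes $e$, $f$ and $e'$. Insert the point $u+\gamma e$ just before the point at which the stabilizer becomes linear. We obtain a longer irredundant sequence with the same stabilizer, which is impossible in an IBIS group.

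So $G$ is linear. If $S$ is linear, symplectic or unitary, then $G=S$. This gives~\eqref{i2}, unless $S$ is unitary or orthogonal or we are in case $(*)$.

\subsection{The remaining groups}
Let $S$ be unitary or orthogonal. As $m$ is large, every subspace of codimension at most $2$ is spanned by vectors of $\Omega$.

Let $y$ be singular and $w\in y^\perp\setminus\langle y\rangle$. Choose in $\Omega$ a basis of $\langle y,w\rangle^\perp$ of the form $v_1,v_1+y,v_3,\ldots,v_{m-2}$. The span $A$ of an initial segment with at least two terms is the common fixed space of the elements $\rho_{y,w'}$ with $w'\in A^\perp\setminus\langle y\rangle$. So this basis is irredundant and is not a base, whence $r\ge m-1$. If some non-identity element of $G$ fixes $w^\perp$ pointwise, then we can append a vector of $w^\perp$ and then one further vector, and so $r\ge m$.

If $S$ is unitary, then $G=S$ contains transvections, and so $r\ge m$. But a non-degenerate hyperplane has trivial pointwise stabilizer, and so $r\le m-1$. Thus this case does not occur.

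If $S$ is orthogonal, then $y^\perp$ has trivial pointwise stabilizer. So $r=m-1$, and $G$ contains no reflection. Let $\Pi$ be a hyperbolic plane. The pointwise stabilizer of $\Pi^\perp$ in $G$ is non-trivial, because $r>m-2$, and it lies in $\mathrm{SO}(\Pi)$. This excludes $q=2$. For $q=3$ it forces $\mathrm{SO}(V)\le G$. So~\eqref{i4} holds.

In case $(*)$ we apply the same argument in the space $V$ of dimension $m+2$. We take $y$, $w$ and $\Pi$ orthogonal to $U$, and adjoin $z$ to each sequence. This gives $r\ge m$, while $q=2$ would give a base of length $m-1$. So~\eqref{i3} holds, and Theorem~\ref{thrm:ibis} is proved.

\section{Transitive IBIS groups}\label{wild}
\begin{proof}[Proof of Proposition~$\ref{prop:wild}$]
Let $A$ be a point-transitive group of automorphisms of the simple matroid $\mathcal M$. Let $N$ be the vector space over $\mathbb F_2$ having the hyperplanes of $\mathcal M$ as a basis. For a point $e$, let $N_e$ be the span of the hyperplanes containing $e$.

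Let $G=N\rtimes A$ act on the cosets of one subgroup $N_e$. The point stabilizers are precisely the subgroups $N_e$. For a non-empty set $Y$ of points, $\bigcap_{e\in Y}N_e$ is spanned by the hyperplanes containing $Y$. Every flat is the intersection of the hyperplanes containing it, so this subgroup determines, and is determined by, the closure of $Y$. It is trivial exactly when $Y$ spans $\mathcal M$.

Hence the action is faithful. A sequence of cosets is an irredundant base exactly when the corresponding points are distinct and form a basis of $\mathcal M$. So $G$ is IBIS, and its matroid is obtained from $\mathcal M$ by replacing each point with a parallel class.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Bur}T.~C.~Burness, On base sizes for actions of finite classical groups, \textit{J. Lond. Math. Soc. (2)} \textbf{75} (2007), 545--562.
\bibitem{BGS}T.~C.~Burness, R.~M.~Guralnick, J.~Saxl, On base sizes for symmetric groups, \textit{Bull. Lond. Math. Soc.} \textbf{43} (2011), 386--391.
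\bibitem{BS}T.~C.~Burness, \'A.~Seress, On Pyber's base size conjecture, \textit{Trans. Amer. Math. Soc.} \textbf{367} (2015), 5633--5651.
\bibitem{Cam}P.~J.~Cameron, \textit{Permutation Groups}, Cambridge University Press, 1999.
\bibitem{CF}P.~J.~Cameron, D.~G.~Fon-Der-Flaass, Bases for permutation groups and matroids, \textit{Eur. J. Comb.} \textbf{16} (1995), 537--544.
\bibitem{CK}P.~J.~Cameron, W.~M.~Kantor, Random permutations: some group-theoretic aspects, \textit{Combin. Probab. Comput.} \textbf{2} (1993), 257--262.
\bibitem{CH}G.~Cherlin, E.~Hrushovski, \textit{Finite Structures with Few Types}, Ann. of Math. Stud. \textbf{152}, Princeton University Press, 2003.
\bibitem{DHM}H.~Duyan, Z.~Halasi, A.~Mar\'oti, A proof of Pyber's base size conjecture, \textit{Adv. Math.} \textbf{331} (2018), 720--747.
\bibitem{Hal}Z.~Halasi, On the base size for the symmetric group acting on subsets, \textit{Studia Sci. Math. Hungar.} \textbf{49} (2012), 492--500.
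\bibitem{HLM}Z.~Halasi, M.~W.~Liebeck, A.~Mar\'oti, Base sizes of primitive groups: bounds with explicit constants, \textit{J. Algebra} \textbf{521} (2019), 16--43.
\bibitem{KL}P.~Kleidman, M.~Liebeck, \textit{The Subgroup Structure of the Finite Classical Groups}, Cambridge University Press, 1990.
\bibitem{LT}M.~Larsen, P.~H.~Tiep, Uniform character bounds for finite classical groups, \textit{Ann. of Math. (2)} \textbf{200} (2024), 1--70.
\bibitem{Lee}M.~Lee, Primitive almost simple IBIS groups with sporadic socle, arXiv:2302.01521.
\bibitem{LeSp}M.~Lee, P.~Spiga, A classification of finite primitive IBIS groups with alternating socle, \textit{J. Group Theory} \textbf{26} (2023), 915--930.
\bibitem{LNS}M.~W.~Liebeck, N.~Nikolov, A.~Shalev, A conjecture on product decompositions in simple groups, \textit{Groups Geom. Dyn.} \textbf{4} (2010), 799--812.
\bibitem{LS99}M.~W.~Liebeck, A.~Shalev, Simple groups, permutation groups, and probability, \textit{J. Amer. Math. Soc.} \textbf{12} (1999), 497--520.
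\bibitem{LS05}M.~W.~Liebeck, A.~Shalev, Fuchsian groups, finite quotients and representation varieties, \textit{Invent. Math.} \textbf{159} (2005), 317--367.
\bibitem{LuMa}A.~Lucchini, D.~Malinin, IBIS soluble linear groups, \textit{Comm. Algebra} \textbf{52} (2024), 457--465.
\bibitem{LMM}A.~Lucchini, M.~Morigi, M.~Moscatiello, Primitive permutation IBIS groups, \textit{J. Combin. Theory Ser. A} \textbf{184} (2021), Paper No. 105516.
\bibitem{MaSp}F.~Mastrogiacomo, P.~Spiga, IBIS primitive groups of almost simple type, arXiv:2406.13318.
\bibitem{MoSp}J.~Morris, P.~Spiga, On the base size of the symmetric and the alternating group acting on partitions, \textit{J. Algebra} \textbf{587} (2021), 569--593.
\bibitem{PS}C.~E.~Praeger, A.~Shalev, Bounds on finite quasiprimitive permutation groups, \textit{J. Aust. Math. Soc.} \textbf{71} (2001), 243--258.
\bibitem{Pyb}L.~Pyber, Asymptotic results for permutation groups, in \textit{Groups and Computation}, DIMACS Ser. Discrete Math. Theoret. Comput. Sci. \textbf{11}, Amer. Math. Soc., 1993, 197--219.
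\end{thebibliography}
\end{document}
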